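\documentclass[12pt]{article}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}

\newtheorem{lemm}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}

\newcommand{\R}{\mathbb{R}}
\newcommand{\V}{\mathbb{V}}
\renewcommand{\S}{\mathbb{S}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\pos}{pos}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\textbf{Logarithmic transience in a drifted stable potential of any dimension}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a diffusion $X$ on $\R^d$ whose potential is $\V(x)=\S(x)-\delta\cdot x$, where $\S$ is a L\'evy--Chentsov stable field of index $\alpha\in(1,2)$. When $\S$ has positive jumps along every ray of the half-space $\delta\cdot x\geq0$, we show that $X$ is transient at the rate $\log^\alpha t$, is localized near a point where $d$ jump hyperplanes meet, and ages with exponent $\alpha d$. For $d\geq2$ it has no asymptotic direction. If $\S$ has no negative jumps along rays, $X_t/\log^\alpha t$ converges in law to the solution of a random linear program, whose density we compute. In the isotropic case, the norm of the limit has a Gamma law of shape $d$. For $d=1$ we recover Singh's exponential limit theorem.
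\end{abstract}

\section{Introduction}

Let $\V$ be a locally bounded random function on $\R^d$. The diffusion in the potential $\V$ is the process $X$, started at the origin, which formally solves
\[
dX_t=d\beta_t-\tfrac12\nabla\V(X_t)\,dt
\]
for an independent Brownian motion $\beta$. The potentials considered here are discontinuous, so $X$ is defined, given $\V$, as the symmetric diffusion generated by
\[
\tfrac12e^{\V}\operatorname{div}\big(e^{-\V}\nabla\,\cdot\,\big).
\]

On the line, much is known. For a Brownian potential, Brox \cite{Brox} found that $X_t$ is of order $\log^2t$ and concentrates near the bottom of a valley, as does Sinai's walk \cite{Sinai,Golosov}. Schumacher \cite{Schumacher} obtained the order $\log^\alpha t$ for strictly stable potentials. A drift usually destroys this behaviour. The displacement becomes polynomial for a drifted Brownian potential \cite{KT} and for spectrally negative L\'evy potentials \cite{Singh2}, in agreement with the discrete theory of Kesten, Kozlov and Spitzer \cite{KKS}. Singh \cite{Singh} discovered an exception. If $\V$ is a stable process of index $\alpha\in(1,2)$ with a negative drift, and its L\'evy measure has density $c^+x^{-1-\alpha}$ on $(0,\infty)$ with $c^+>0$, then $X$ is transient and yet $X_t/\log^\alpha t$ converges to an exponential law of parameter $c^+/\alpha$.

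These results rest on the scale function, which has no counterpart when $d\geq2$. For self-similar potentials without drift, recurrence and logarithmic slowdown in higher dimension were studied by Durrett \cite{Durrett}, Tanaka \cite{Tanaka} and Mathieu \cite{Mathieu1,Mathieu2}. Sums of one-dimensional stable processes, one for each coordinate, are treated in \cite{KTT,SW}. On the transient side, subpolynomial motion is known for biased walks on critical trees \cite{CFK} and on three-dimensional interlacements \cite{FP}. According to the recent preprint \cite{OAI}, it cannot occur for a directionally transient walk in a uniformly elliptic i.i.d.\ environment on $\mathbb Z^d$, $d\geq2$. We know of no earlier result for drifted stable fields that do not split into coordinates.

The purpose of this paper is to describe the motion in such fields. Fix $d\geq1$, $\alpha\in(1,2)$, a vector $\delta\neq0$ and two finite measures $\sigma^+,\sigma^-$ on the unit sphere of $\R^d$. Let $\cN$ be a Poisson process of triples $(u,p,j)$, with $|u|=1$, $p>0$ and $j\neq0$, of intensity
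\[
\nu(du,dp,dj)=\big(\sigma^+(du)\1_{\{j>0\}}+\sigma^-(du)\1_{\{j<0\}}\big)\,dp\,\frac{dj}{|j|^{1+\alpha}}.
\]
We set
\[
\S(x)=\int j\,\1_{\{u\cdot x>p\}}\,d(\cN-\nu),\qquad \V(x)=\S(x)-\delta\cdot x.
\]
This is Chentsov's construction of a L\'evy process with $d$ parameters, see \cite{Mori} and \cite[Chapter 8]{ST}. Put
\[
c^\pm(x)=\int(u\cdot x)_+\,\sigma^\pm(du).
\]
For a unit vector $e$, the process $(\S(re),\,r\geq0)$ is strictly stable, with L\'evy density $c^\pm(e)|j|^{-1-\alpha}$ for $\pm j>0$. If $\sigma^-$ is the image of $\sigma^+$ under $u\mapsto-u$, then $\S$ has stationary increments; for $d=1$ this is the model of \cite{Singh}. We call $\S$ isotropic if $\sigma^\pm$ are multiples of the uniform measure, and then write $c^\pm(x)=c^\pm|x|$. Our assumptions are the following.
\begin{enumerate}
\item[(A1)] $c^+(x)>0$ for every $x\neq0$ such that $\delta\cdot x\geq0$.
\item[(A2)] For $(\sigma^++\sigma^-)^{\otimes(d-1)}$-almost all $(u_1,\dots,u_{d-1})$, the vector $\delta$ is not in the span of $u_1,\dots,u_{d-1}$.
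\end{enumerate}
The second one is void for $d=1$. It holds when $\sigma^\pm$ have densities and, whatever $\sigma^\pm$, for almost every $\delta$. An isotropic field with $c^+>0$ satisfies both.

For $h>0$, consider the random polytope
\[
Z_h=\{x:\ \delta\cdot x\geq0,\ \ u\cdot x\leq p\ \text{ for all atoms of $\cN$ with $j>h$}\}.
\]
We shall see that $\delta\cdot x$ has a unique maximizer $\xi_h$ on $Z_h$. Write $\pos(u_1,\dots,u_d)$ for the set of combinations of $u_1,\dots,u_d$ with positive coefficients. The theorems refer to the joint law $\mathbb P$ of $(\cN,X)$, and tightness is meant as $t\to\infty$.

\begin{theo}\label{T1}
Assume \textup{(A1)} and \textup{(A2)}, and that $\sigma^-=0$ or $d=1$. Then $X_t-\xi_{\log t}$ is tight and
\[
\frac{X_t}{\log^\alpha t}\ \underset{t\to\infty}{\overset{\textup{law}}{\longrightarrow}}\ \xi_1 .
\]
The density of $\xi_1$ at $x$ is
\begin{equation}\label{density}
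\frac{e^{-c^+(x)/\alpha}}{d!\,\alpha^d}\int|\det(u_1,\dots,u_d)|\,\1_{\{\delta\in\pos(u_1,\dots,u_d)\}}\prod_{k=1}^d\1_{\{u_k\cdot x>0\}}\,\sigma^+(du_k).
\end{equation}
In particular, $c^+(\xi_1)/\alpha$ has the Gamma law of shape $d$ and rate $1$, and is independent of $\xi_1/|\xi_1|$.
\end{theo}

For an isotropic field, $|X_t|/\log^\alpha t$ thus converges to the sum of $d$ independent exponential variables of parameter $c=c^+/\alpha$. In the plane, (\ref{density}) becomes
\[
\tfrac12c^2\,(\cos\phi)_+\,e^{-c|x|},
\]
where $\phi$ is the angle between $x$ and $\delta$. The limit depends on the direction of $\delta$ but not on its length.

The next theorem allows jumps of both signs. To an atom $(u,p,j)$ we attach a \emph{wall}: the hyperplane $\{u\cdot x=p\}$, with \emph{height} $|j|$ and \emph{normal} $n=\operatorname{sign}(j)u$. The normal points to the side where the potential is higher. An \emph{$h$-trap} is the intersection point of $d$ walls of heights larger than $h$ whose normals satisfy $\delta\in\pos(n_1,\dots,n_d)$. Let $\Sigma_h$ be the set of $h$-traps lying in $Z_h$. It is finite, contains $\xi_h$, and has the law of $h^\alpha\Sigma_1$.

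\begin{theo}\label{T2}
Assume \textup{(A1)} and \textup{(A2)}.
\begin{enumerate}
\item[\textup{(i)}] Almost surely, both $\delta\cdot X_t$ and $|X_t|$ are equal to $(\log t)^{\alpha+o(1)}$, and every point in the support of the law of $\xi_1/|\xi_1|$ is an accumulation point of $X_t/|X_t|$. Hence there is no asymptotic direction when $d\geq2$. For an isotropic field, the accumulation points form the whole hemisphere $\{\delta\cdot e\geq0\}$.
\item[\textup{(ii)}] The distance from $X_t$ to $\Sigma_{\log t}$ is tight. Consequently $X_t/\log^\alpha t$ is tight, and its limit laws are absolutely continuous and carried by $\{\delta\cdot x>0\}$.
\item[\textup{(iii)}] If $\theta>1$, $r_t\to\infty$ and $r_t=o(\log^\alpha t)$, then
\[
\lim_{t\to\infty}\mathbb P\{|X_{t^\theta}-X_t|\leq r_t\}=\theta^{-\alpha d}.
\]
\end{enumerate}
\end{theo}

Assumption (A1) says that $\delta$ is interior to the closed convex cone $\Gamma$ generated by the support of $\sigma^+$. For fields with stationary increments, this condition is sharp up to the boundary of $\Gamma$.

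\begin{theo}\label{T3}
Suppose that $\sigma^-$ is the image of $\sigma^+$ under $u\mapsto-u$ and that $\delta\notin\Gamma$. There is $\kappa>0$ such that, almost surely, $\sup_{s\leq t}|X_s|\geq t^\kappa$ for all large $t$.
\end{theo}

One question is left open. When $d\geq2$ and $\sigma^-\neq0$, in particular for fields with stationary increments, we do not prove that the limit law in Theorem \ref{T2}(ii) is unique. The set $\Sigma_1$ may then contain several traps, and our method does not say which one is chosen.

The picture behind these results is as follows. At time $t=e^h$, a wall higher than $h$ cannot be climbed, while a lower wall only causes a delay. The high walls are spaced $h^\alpha$ apart. Over this distance the drift changes the potential by an amount of order $h^\alpha$, which is much larger than $h$. On the line, the particle stops at the first high wall. In higher dimension it slides along that wall, and stops only when $d$ walls form a corner from which no descent is possible. Sliding moves it sideways as much as forwards, so its direction stays random. It leaves the corner when the lowest of the $d$ walls gives way, which explains the exponent $\alpha d$.

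The main difficulty is that the walls are met far below the initial level of the potential, so that the usual capacity bounds do not show that they are impassable. We use instead the analytic dependence of the resolvent on the height of a wall (Lemma \ref{cross}). Analyticity in the contrast is a classical idea in the theory of composite media \cite{GP}. The use of Dirichlet forms for this type of diffusion goes back to \cite{Mathieu1}, and that of ergodicity under scaling to \cite{Tanaka}. Gamma laws like the one in Theorem \ref{T1} are familiar in stochastic geometry \cite{MZ}.

\section{Proof of the theorems.}

\subsection{Construction of $\V$ and of $X$.}

We write $\P$ and $\E$ for the law of $\cN$ and its expectation, $B(x,r)$ for an open ball, and $C$ for constants which may change from line to line. Let $\S^{a,b}$ be the part of $\S$ coming from the atoms with $a<|j|\leq b$. For $a>0$, it is a locally finite sum minus a Lipschitz compensator. Set
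\[
\osc(f;x,r)=\sup_{|y|\leq r}|f(x+y)-f(x)|.
\]

\begin{lemm}\label{fluc}
As $a\to0$, the field $\S^{a,b}$ converges locally uniformly, in probability and almost surely along $a=2^{-k}$. Its limit $\S^{0,b}$ satisfies, for finite $b$ and $r$,
\begin{equation}\label{moments}
\sup_x\E\osc(\S^{0,b};x,r)^2\leq Crb^{2-\alpha},\qquad \sup_x\E\,e^{\osc(\S^{0,b};x,r)}<\infty .
\end{equation}
Moreover, for each $\gamma>0$, the field $\S=\S^{0,\infty}$ satisfies
\begin{equation}\label{sublin}
\lim_{M\to\infty}\ \sup_x\,\P\Big\{\sup_y\big(|\S(x+y)-\S(x)|-\gamma|y|\big)>M\Big\}=0 .
\end{equation}
\end{lemm}

\begin{proof}
Only the walls meeting the closed ball of centre $x$ and radius $r$ contribute to the oscillation. Their mass for $(\sigma^++\sigma^-)(du)\,dp$ is at most $Cr$. By Jensen's inequality, we may replace $\S^{a,b}$ by its difference with an independent copy. Given the atoms of both copies, this difference is a sum with independent random signs, indexed by the sets $\{(u,p):u\cdot y>p\}$. These sets form a Vapnik--Chervonenkis class. Dudley's entropy bound \cite[Sections 2.2 and 2.6]{VW} therefore shows that the supremum is conditionally subgaussian with parameter $C\Theta^{1/2}$, where $\Theta$ is the sum of $j^2$ over the contributing atoms. Now
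\[
\E\,\Theta\leq Crb^{2-\alpha},\qquad \log\E\,e^{C\Theta}\leq C'r\int_0^b(e^{Cj^2}-1)\frac{dj}{j^{1+\alpha}}<\infty .
\]
This gives (\ref{moments}) for $\S^{a,b}$, uniformly in $a$. The convergence follows by summing the first bound over dyadic ranges of $|j|$, and Fatou's lemma extends both bounds to $a=0$.

Adding up absolute values gives $\E\osc(\S^{b,\infty};x,r)\leq Crb^{1-\alpha}$. With $b=r^{1/\alpha}$, we obtain $\E\osc(\S;x,r)\leq Cr^{1/\alpha}$. The probability in (\ref{sublin}) is then at most
\[
\frac CM+\sum_{k\geq1}\frac{C\,2^{k/\alpha}}{M+\gamma2^{k-1}},
\]
which tends to zero since $\alpha>1$.
\end{proof}

For a locally bounded Borel function $U$, put $\mu=e^{-U}dx$. The closure of the form $\frac12\int|\nabla f|^2d\mu$ on $C_c^\infty(\R^d)$ is a regular, strongly local Dirichlet form on $L^2(\mu)$, see \cite{FOT,Mathieu1}. Let $\cL$ be its generator. By the De Giorgi--Nash--Moser theory, the associated diffusion can be started from any point $x$, and its transition and hitting probabilities are continuous weak solutions of the usual equations. We call its law $P^U_x$ and write $\tau(K)$ for the hitting time of a closed set $K$. Until it leaves a ball, the diffusion depends only on $U$ in this ball, up to null sets and an additive constant. It does not explode if $|U(x)|\leq C(1+|x|)$, by the volume test of \cite{Sturm}. By (\ref{sublin}), this applies almost surely to $\V$.

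We shall use Moser's local bound, see \cite{Moser} and \cite[Section 5.2]{SC}. Suppose that $U$ oscillates by at most $N$ on $B(x,1)$ and that $\partial_sw=\cL w$ weakly on $(s_0-1,s_0]\times B(x,1)$. Then
\begin{equation}\label{moser}
w(s_0,x)^2\leq Ce^{CN+U(x)}\sup_{s_0-1<s\leq s_0}\int_{B(x,1)}w(s,\cdot)^2\,d\mu ,
\end{equation}
where $C$ depends only on $d$. The dependence on $N$ has this form because the iteration involves $U$ only through the Sobolev constant of $\mu$ on the ball, which is at most $Ce^{CN}$ when $U(x)=0$. The bound also applies to solutions of $\cL w=\lambda w$ with $0\leq\lambda\leq1$, by considering $e^{\lambda s}w$.

Here is a consequence. Let $D\supset B(x,1)$ be a bounded open set such that $\int f^2d\mu\leq\Lambda\int|\nabla f|^2d\mu$ for all $f\in C_c^\infty(D)$. The spectral theorem and (\ref{moser}) give, for $s\geq1$,
\begin{equation}\label{exit}
P_x^U\{\tau(D^c)>s\}^2\leq Ce^{CN+U(x)}\mu(D)\,e^{-(s-1)/\Lambda}.
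\end{equation}

\subsection{Hitting times in the presence of finitely many walls.}\label{walls}

In this subsection the potential is deterministic. Consider finitely many walls $H_i=\{n_i\cdot x=q_i\}$, with unit normals $n_i$, heights $a_i>0$ and sides $H_i^\pm=\{\pm(n_i\cdot x-q_i)>0\}$. We assume that the family is \emph{generic}, meaning that
\begin{enumerate}
\item[(G1)] walls with a common point have linearly independent normals;
\item[(G2)] $\delta$ is not a linear combination of fewer than $d$ normals;
\item[(G3)] no wall contains the origin.
\end{enumerate}
Fix $R>0$, $\theta>0$ and $0<\eta<\theta/5$, and suppose that no height lies in $[\theta-5\eta,\theta+5\eta]$. Given $h$, put
\[
L=h^\alpha,\qquad t_\pm=e^{(\theta\pm\eta)h},\qquad \mathbb B=\{|x|\leq RL\},\qquad W=\sum_ia_i\1_{H_i^+}.
\]
A potential $U$ is called \emph{admissible} if
\[
|U(x)+\delta\cdot x-hW(x/L)|\leq\eta h\qquad\text{for all }x\in\R^d.
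\]
It then oscillates by at most $Ch$ on each unit ball, and $|U|\leq CL$ within distance $2$ of $\mathbb B$. The four lemmas below hold for all large $h$ and all admissible $U$. Their constants depend on neither $h$ nor $U$.

We first single out a wall $H_i$ and write
\[
\Omega^\pm=LH_i^\pm,\qquad U_0=U-ha_i\1_{\Omega^+},\qquad \mu_0=e^{-U_0}dx .
\]

\begin{lemm}\label{ext}
Every $f\in H^1(\mu_0)$ agrees on $\Omega^-$ with a function $\tilde f\in H^1(\mu_0)$ which vanishes on $\{n_i\cdot x\geq Lq_i+1\}$ and satisfies
\[
\int_{\Omega^+}\big(|\nabla\tilde f|^2+\tilde f^2\big)\,d\mu_0\leq Ce^{2\eta h}\int_{\Omega^-}\big(|\nabla f|^2+f^2\big)\,d\mu_0 .
\]
\end{lemm}

\begin{proof}
For each set $I$ of indices different from $i$ such that $n_i$ and $(n_k)_{k\in I}$ are linearly independent, choose $w_I$ with $w_I\cdot n_i=1$ and $w_I\cdot n_k=0$ for $k\in I$. Let $r=2+2\max_I|w_I|$. For $y\in LH_i$, let $I(y)$ be the set of $k\neq i$ such that $\dist(y,LH_k)\leq r$.

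If some walls have no common point, then the largest distance from a point to these walls is bounded below. Hence, by (G1), the vector $w_{I(y)}$ is defined for every $y$ once $L$ is large. Consider the oblique reflection
\[
\rho_y(x)=x-2(n_i\cdot x-Lq_i)\,w_{I(y)}.
\]
It preserves volume, fixes $LH_i$ pointwise and exchanges $\Omega^+$ and $\Omega^-$. If $x\in B(y,1)$, then $\rho_y(x)$ belongs to $B(y,r)$ and lies on the same side as $x$ of every other wall $LH_k$. Therefore
\[
|U_0(\rho_y(x))-U_0(x)|\leq2\eta h+C .
\]

Take a locally finite set of points $y\in LH_i$ such that the balls $B(y,r)$ have bounded overlap, together with uniformly Lipschitz functions $\chi_y$, supported in $B(y,1)$, whose sum is $1$ on $LH_i$. Define $\tilde f=\sum_y\chi_y\,f\circ\rho_y$ on $\Omega^+$. Its trace on $LH_i$ is that of $f$, and the bound follows by a change of variables in each term.
\end{proof}

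The next lemma says that a high wall is not crossed upwards, wherever it is met, and that its exact height is irrelevant.

\begin{lemm}\label{cross}
Suppose that $a_i>\theta$.
\begin{enumerate}
\item[\textup{(a)}] Let $K_i=\{y\in\mathbb B:n_i\cdot y\geq Lq_i+2\}$. If $x\in\mathbb B$ and $n_i\cdot x\leq Lq_i-1$, then $P^U_x\{\tau(K_i)\leq t_+\}\leq e^{-\eta h}$.
\item[\textup{(b)}] Let $A\subset\mathbb B$ be a Borel set and $T$ an independent exponential time of mean $e^{\theta h}$. If $a_i$ is replaced by another height larger than $\theta+5\eta$, with $U_0$ unchanged, then $P_0^U\{X_T\in A\}$ changes by at most $e^{-\eta h}$.
\end{enumerate}
\end{lemm}

\begin{proof}
We treat both parts together. For (a), take $K=K_i$, $g=0$ and $\lambda=1/t_+$. For (b), take $K=\emptyset$, $g=\1_A$, $\lambda=e^{-\theta h}$ and $x=0$. Let $T$ be exponential with rate $\lambda$. For $z\in(0,1]$, consider the diffusion with potential $U_0-(\log z)\1_{\Omega^+}$ and set
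\[
\psi_z(y)=E_y\big[\1_{\{\tau(K)\leq T\}}+g(X_T)\1_{\{T<\tau(K)\}}\big]\in[0,1].
\]
The potential $U$ corresponds to $z=e^{-ha_i}$.

We start by expanding $\psi_z$ in powers of $z$. Let $F$ be the closure of $C_c^\infty(\R^d\setminus K)$ in $H^1(\mu_0)$. Let $\chi$ be a cutoff function with $|\nabla\chi|\leq C$, equal to $1$ near $K$ and supported within distance $1$ of $K$; in case (b), $\chi=0$. Put
\[
\cE^\pm(f,\varphi)=\int_{\Omega^\pm}\big(\tfrac12\nabla f\cdot\nabla\varphi+\lambda f\varphi\big)\,d\mu_0,\qquad \cE^\pm(f)=\cE^\pm(f,f).
\]
Then $\psi_z-\chi$ is the element of $F$ determined by
\begin{equation}\label{weak}
(\cE^-+z\cE^+)(\psi_z-\chi,\varphi)=\ell^-(\varphi)+z\ell^+(\varphi)\qquad\text{for all }\varphi\in F,
\end{equation}
where $\ell^\pm(\varphi)=\lambda\int_{\Omega^\pm}g\varphi\,d\mu_0-\cE^\pm(\chi,\varphi)$. By the Cauchy--Schwarz inequality, $|\ell^\pm(\varphi)|\leq e^{CL}\cE^\pm(\varphi)^{1/2}$.

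Let $F_+$ be the subspace of functions vanishing on $\Omega^-$, and $G$ its orthogonal complement in $F$ for $\cE^-+\cE^+$. If $f\in G$, the function $\tilde f$ of Lemma \ref{ext} vanishes near $K$, so that $\tilde f-f\in F_+$. By orthogonality,
\[
\cE^+(f)\leq\cE^+(\tilde f)\leq\Lambda\,\cE^-(f),\qquad\text{with }\Lambda=Ce^{(\theta+3\eta)h}.
\]
Thus $(G,\cE^-)$ is a Hilbert space, on which $\cE^+$ is represented by an operator $J$ of norm at most $\Lambda$. Let $b^\pm\in G$ represent $\ell^\pm$; their norms are at most $e^{CL}$. Testing (\ref{weak}) against $F_+$ shows that the component $f_+$ of $\psi_z-\chi$ in $F_+$ does not depend on $z$. Testing it against $G$ then gives, for $0<z<1/\Lambda$,
\[
\psi_z=\chi+f_++(1+zJ)^{-1}(b^-+zb^+)=\sum_{k\geq0}z^kw_k ,
\]
where $w_0=\chi+f_++b^-$ and $\|w_k\|_{L^2(\mu_0)}\leq e^{CL}\Lambda^k$ for $k\geq1$.

The ball $B(x,1)$ meets neither $LH_i$ nor $K$. In this ball, all the $\psi_z$ solve the same equation $(\lambda-\cL)\psi_z=\lambda g$. Hence each $w_k$ with $k\geq1$ solves the homogeneous equation there. By (\ref{moser}), the expansion holds at the point $x$, and
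\[
|w_k(x)|\leq e^{CL}\Lambda^k\qquad(k\geq1).
\]

We now remove the factor $e^{CL}$, using that $\psi_z(x)$ is a probability. Let $\Pi(z)=\sum_{k\leq m}z^kw_k(x)$, where $m=\lceil C'L\rceil$. If $C'$ is large enough, then for $0<z\leq1/(2\Lambda)$,
\[
|\psi_z(x)-\Pi(z)|\leq e^{CL}\sum_{k>m}(\Lambda z)^k\leq\Lambda z .
\]
In particular $|\Pi|\leq2$ on $[0,1/(2\Lambda)]$. Markov's inequality for polynomials \cite[Theorem 5.1.8]{BE} states that a polynomial of degree $m$, bounded by $M$ on an interval of length $l$, has its derivative bounded by $2m^2M/l$ on that interval. So $|\Pi'|\leq8m^2\Lambda$. For $z\leq e^{-(\theta+5\eta)h}$, we conclude that
\[
|\psi_z(x)-w_0(x)|\leq9m^2\Lambda z\leq CL^2e^{-2\eta h}.
\]
This proves (b). In case (a) we have $\ell^-=0$, so $b^-=0$ and $w_0$ vanishes on $\Omega^-$. It remains to observe that $P_x^U\{\tau(K)\leq1/\lambda\}\leq e\,\psi_z(x)$ for $z=e^{-ha_i}$.
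\end{proof}

\begin{lemm}\label{uphill}
There is a constant $C_1$ such that, for every $x\in\mathbb B$, the set $K=\{y\in\mathbb B:\delta\cdot(y-x)\leq-C_1h\}$ satisfies $P_x^U\{\tau(K)\leq t_+\}\leq e^{-h}$.
\end{lemm}

\begin{proof}
Let $\lambda=1/t_+$ and $\psi(y)=E_y[e^{-\lambda\tau(K)}]$, and let $\chi$ be a cutoff function for $K$ as above. The function $\psi$ minimizes $\int(\frac12|\nabla f|^2+\lambda f^2)\,d\mu$ among the functions equal to $1$ on $K$. On the support of $\chi$ we have $U\geq U(x)+(C_1-C)h$, where $C$ does not depend on $C_1$. Comparing $\psi$ with $\chi$ yields
\[
\lambda\int\psi^2\,d\mu\leq CL^de^{-U(x)-(C_1-C)h}.
\]
By (\ref{moser}), $\psi(x)^2\leq e^{(C-C_1)h}$, and it suffices to take $C_1$ large.
\end{proof}

If $v$ is a $\theta$-trap of the family, with normals $n_1,\dots,n_d$, let $b_v$ be the vector such that $n_k\cdot b_v=-3$ for all $k$. Let $\cB_v$ be the closed ball of centre $Lv+b_v$ and radius $1$. It lies on the lower side of each of the $d$ walls.

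\begin{lemm}\label{descent}
Let $D=B(0,RL)\setminus\bigcup_v\cB_v$, the union being over all $\theta$-traps of the family. Then $P_0^U\{\tau(D^c)>t_-\}\leq e^{-h}$.
\end{lemm}

\begin{proof}
Let $\tilde\mu$ have density $\exp(\delta\cdot x-hW(x/L))$. For $f\in C_c^\infty(D)$, put $I=\int|\nabla f|^2d\tilde\mu$ and $E=e^{(\theta-5\eta)h}$. We shall show that
\begin{equation}\label{hardy}
\int f^2\,d\tilde\mu\leq CL^{d+2}E\,I .
\end{equation}
Replacing $\tilde\mu$ by $\mu$ costs a factor $e^{2\eta h}$. Then (\ref{exit}) bounds the probability in the statement by $\exp(CL-e^{\eta h})$, which is enough.

The walls cut $B(0,R+1)$ into finitely many open convex chambers. For a chamber $Q$, let $v_Q$ maximize $\delta\cdot x$ on its closure, let $W_Q$ be the value of $W$ on $Q$, and put
\[
m_Q=\exp(L\delta\cdot v_Q-hW_Q).
\]
Thus $\tilde\mu(LQ)\leq CL^dm_Q$. Let $f_Q$ be the $\tilde\mu$-average of $f$ over $LQ$. A log-concave measure on a convex domain has Poincar\'e constant at most $\mathrm{diam}^2/\pi^2$, see \cite{FNT}. Hence
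\begin{equation}\label{poinc}
\int_{LQ}(f-f_Q)^2\,d\tilde\mu\leq CL^2I .
\end{equation}
Write $\bar f_A$ for the Lebesgue average of $f$ over $A$. If $A\subset LQ$ has volume at least $1/C$ and the density of $\tilde\mu$ is at least $m$ on $A$, then (\ref{poinc}) implies
\begin{equation}\label{avg}
m\,|\bar f_A-f_Q|^2\leq CL^2I .
\end{equation}
To obtain (\ref{hardy}) from (\ref{poinc}), it is enough to prove that
\begin{equation}\label{induct}
m_Qf_Q^2\leq CL^2E\,I\qquad\text{for every chamber }Q.
\end{equation}
We argue by induction, in decreasing order of $\delta\cdot v_Q$.

If $|v_Q|=R+1$, take $A=Lv_Q+(Q-v_Q)$. This set is contained in $LQ$ by convexity, and $f$ vanishes on it. So (\ref{avg}) gives (\ref{induct}).

Otherwise, near $v=v_Q$ the chamber is a cone $\{s_kn_k\cdot(x-v)<0\text{ for all }k\}$, where $k$ runs over the walls through $v$ and $s_k=\pm1$. By maximality, $\delta=\sum\lambda_ks_kn_k$ with $\lambda_k\geq0$. By (G1) and (G2), there are exactly $d$ such walls and all the $\lambda_k$ are positive. If every $s_k$ equals $1$ and every height exceeds $\theta$, then $v$ is a $\theta$-trap. We then use (\ref{avg}) with $A=\cB_v$, where $f$ vanishes.

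In the remaining case, some wall $k$ through $v$ satisfies $s_ka_k\leq\theta-5\eta$. Let $Q'$ be the chamber adjacent to $Q$ across this wall at $v$, so that $W_{Q'}\leq W_Q+\theta-5\eta$. Start from $v$ and move into the closure of $Q'$, along the line common to the other $d-1$ walls. Since $\lambda_k>0$, this increases $\delta\cdot x$. Therefore $\delta\cdot v_{Q'}>\delta\cdot v_Q$, and $m_{Q'}\geq m_Q$ because $L/h\to\infty$.

Let $A$ and $A'$ be the parts of $B(Lv,1)$ in $LQ$ and $LQ'$. On both, the density of $\tilde\mu$ is at least $m_Q/(CE)$. Together with their common face, they form a translate of a fixed convex set. The ordinary Poincar\'e inequality on this set and (\ref{avg}) give
\[
m_Q\big(|f_Q-\bar f_A|^2+|\bar f_A-\bar f_{A'}|^2+|\bar f_{A'}-f_{Q'}|^2\big)\leq CL^2E\,I .
\]
As $m_Qf_{Q'}^2\leq m_{Q'}f_{Q'}^2$, the induction hypothesis for $Q'$ yields (\ref{induct}).
\end{proof}

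\subsection{Localization.}\label{loc}

We return to the random field and assume (A1) and (A2). The parameters $p$ are distributed according to Lebesgue measure. Together with (A2), this shows that the walls of $\cN$ almost surely satisfy (G1)--(G3), and that their vertices have an absolutely continuous intensity measure. In particular no vertex lies on $\{\delta\cdot x=0\}$.

Fix $\theta>0$. The directions $u$ of the atoms with $j>\theta$ are almost surely dense in the support of $\sigma^+$. By (A1), the convex set $Z_\theta$ contains no half-line. It is therefore a compact polytope, with non-empty interior, and $\Sigma_\theta$ is finite. At a maximizer of $\delta\cdot x$ on $Z_\theta$, the vector $\delta$ is a non-negative combination of the normals of the active walls. By (G1) and (G2), there are $d$ of them and the coefficients are positive. So the maximizer $\xi_\theta$ is unique and belongs to $\Sigma_\theta$.

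Conversely, a trap of $\Sigma_\theta$ whose walls all have $j>0$ maximizes $\delta\cdot x$ on $Z_\theta$. When $d=1$, a trap of $\Sigma_\theta$ has $u=n=\delta/|\delta|$, so $j>0$ automatically. Thus
\begin{equation}\label{unique}
\Sigma_\theta=\{\xi_\theta\}\quad\text{if $d=1$, or if no wall with $j<-\theta$ meets $Z_\theta$.}
\end{equation}

The map $(u,p,j)\mapsto(u,Lp,hj)$, with $L=h^\alpha$, preserves $\nu$. The image of $\cN$ has the potential
\[
\V^h(x)=h\,\S(x/L)-\delta\cdot x,
\]
and its polytope and traps at level $\theta h$ are $LZ_\theta$ and $L\Sigma_\theta$. We may therefore keep $\cN$ fixed and study the law $P^h_x$ of the diffusion in $\V^h$ as $h\to\infty$.

Let $\tau_\theta$ be the hitting time of $\bigcup_{v\in\Sigma_\theta}\cB_v$, and $Y_\theta$ the trap whose ball is hit first. For a trap $v$ with $\delta=\sum\lambda_kn_k$, define
\[
\cK_v=\{w:n_k\cdot w\leq2,\ k=1,\dots,d\},\qquad 2\gamma_v=\min_{|w|=1}\sum_k\lambda_k|n_k\cdot w|>0 .
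\]
Since $s\leq4-|s|$ whenever $s\leq2$,
\begin{equation}\label{cone}
\delta\cdot w\leq4\sum_k\lambda_k-2\gamma_v|w|\qquad\text{for }w\in\cK_v .
\end{equation}

\begin{prop}\label{P1}
For almost every $\cN$, there exist $\eta>0$ and $C$ such that, for all large $h$, each of the following events has $P_0^h$-probability at least $1-Ce^{-\eta h}$. Here $t_\pm=e^{(\theta\pm\eta)h}$.
\begin{enumerate}
\item[\textup{(a)}] $\dist(X_s,LZ_\theta)\leq Ch$ for all $s\leq t_+$.
\item[\textup{(b)}] $\tau_\theta\leq t_-$ and, for all $s\in[\tau_\theta,t_+]$, the vector $X_s-LY_\theta$ belongs to $\cK_{Y_\theta}$ and has norm at most $Ch$.
\item[\textup{(c)}] $\delta\cdot(X_s-X_{s_0})>-Ch$ for all $s\in[s_0,t_+]$, where $s_0\leq t_+$ is any deterministic time.
\end{enumerate}
\end{prop}

\begin{proof}
We first reduce to the setting of Subsection \ref{walls}. Choose $R$ with $Z_\theta\subset B(0,R-1)$. Choose $\eta<\min(\theta,1)/10$ such that no wall meeting $\{|x|\leq R+1\}$ has its height within $5\eta$ of $\theta$. By Lemma \ref{fluc}, there is $\varepsilon<\theta/2$ such that $|\S^{0,\varepsilon}|\leq\eta/2$ on this ball.

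On the same ball, $\S^{\varepsilon,\infty}$ is a finite sum of terms $j\1_{\{u\cdot x>p\}}$, minus the compensator
\[
\frac{\varepsilon^{1-\alpha}}{\alpha-1}\int\1_{\{u\cdot x>p\}}\1_{\{0<p\leq R+1\}}\,(\sigma^+-\sigma^-)(du)\,dp .
\]
Sample many independent hyperplanes from each of the two measures in this integral. By the uniform law of large numbers for Vapnik--Chervonenkis classes \cite[Sections 2.4 and 2.6]{VW}, the compensator is within $\eta/2$ of a finite sum of terms $j\1_{\{u\cdot x>p\}}$ with $|j|<\theta/2$. For almost every sample, the enlarged family of walls is still generic.

Up to a constant and a null set, each term $j\1_{\{u\cdot x>p\}}$ is of the form $a_i\1_{H_i^+}$. With the same proviso, $\V^h$ thus coincides on $B(0,(R+1)L)$ with an admissible potential $U$. Outside this ball we put $U(x)=-\delta\cdot x+hW(x/L)$. The walls higher than $\theta$ in the family are those of $\cN$ which meet $\{|x|\leq R+1\}$.

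Apply Lemma \ref{uphill} with $x=0$, and Lemma \ref{cross}(a) with $x=0$ to each wall of the family with $j>\theta$. Outside an event of probability $Ce^{-\eta h}$, until time $t_+$ or the exit from $B(0,RL)$, the diffusion stays in the set where $\delta\cdot y>-C_1h$ and $u\cdot y<Lp+2$ for all these walls. This set is obtained by relaxing the constraints of the polytope $LZ_\theta$ by $O(h)$, so it lies within distance $Ch$ of $LZ_\theta$. Hence the exit does not occur before $t_+$, and (a) follows. The Markov property at $s_0$ and Lemma \ref{uphill} then give (c).

By Lemma \ref{descent} and (a), some ball $\cB_v$ is hit before time $t_-$. The traps of the family outside $Z_\theta$ are at positive distance from $Z_\theta$, so (a) also forces $v\in\Sigma_\theta$. At time $\tau_\theta$, apply the strong Markov property, Lemma \ref{cross}(a) for the $d$ walls of $v=Y_\theta$, and Lemma \ref{uphill}. With the required probability, until time $t_+$ we have $X_s-Lv\in\cK_v$ and $\delta\cdot(X_s-Lv)\geq-Ch$. In view of (\ref{cone}), this proves (b).
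\end{proof}

At a fixed time, the distance $Ch$ can be reduced to a bounded one.

\begin{prop}\label{P2}
For every $\theta>0$,
\[
\lim_{r\to\infty}\limsup_{h\to\infty}\ \E\,P_0^h\big\{|X_{e^{\theta h}}-LY_\theta|>r\big\}=0 .
\]
\end{prop}

\begin{proof}
For a $\theta$-trap $v$, let $\S^v$ be $\S$ with the $d$ terms $j\1_{\{u\cdot x>p\}}$ of its walls removed, and put
\[
M_h(v)=\sup_w\big(h|\S^v(v+w/L)-\S^v(v)|-\gamma_v|w|\big).
\]
By the multivariate Mecke formula \cite[Theorem 4.4]{LP} and scaling, the expected number of $\theta$-traps $v\in B(0,R)$ with $M_h(v)>M$ is the integral of
\[
\P\Big\{\sup_w\big(|\S(Lv+w)-\S(Lv)|-\gamma_v|w|\big)>M\Big\}
\]
against a finite measure on $d$-tuples of atoms. This measure does not depend on $h$. By (\ref{sublin}) and dominated convergence, the integral tends to $0$ as $M\to\infty$, uniformly in $h$. Since $\Sigma_\theta$ is almost surely bounded, the variables $M_h=\max_{v\in\Sigma_\theta}M_h(v)$ are tight.

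Suppose that $M_h\leq M$ and let $v\in\Sigma_\theta$. The constants below depend on $\cN$, but not on $h$, $M$ or $r$. Let $V_*$ be the value of $\V^h(Lv)$ obtained by giving each of the $d$ removed terms the smaller of its two values. By (\ref{cone}),
\[
\V^h(Lv+w)\geq V_*+\gamma_v|w|-C-M\qquad\text{for }w\in\cK_v .
\]
On $B(Lv+b_v,2)$, the $d$ terms do take their smaller values, so $|\V^h-V_*|\leq C+M$ there.

Let $A_r=\{Lv+w:w\in\cK_v,\ |w|>r\}$ and $\mu=e^{-\V^h}dx$. The function $x\mapsto P_x^h\{X_s\in A_r\}$ has squared norm at most $\mu(A_r)$ in $L^2(\mu)$. Thus (\ref{moser}) gives
\[
\sup_{s\geq1,\ x\in\cB_v}P_x^h\{X_s\in A_r\}^2\leq Ce^{CM}\int_{|w|>r}e^{-\gamma_v|w|}\,dw .
\]
We combine this with Proposition \ref{P1}(b) and the strong Markov property at $\tau_\theta$, noting that $t_-\leq e^{\theta h}-1$. On the event $\{M_h\leq M\}$ and for large $h$,
\[
P_0^h\{|X_{e^{\theta h}}-LY_\theta|>r\}\leq Ce^{-\eta h}+Ce^{CM-r/C}.
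\]
Truncate the right-hand side at $1$ and take expectations. The result follows by letting $h$, then $r$, and finally $M$ tend to infinity.
\end{proof}

\subsection{Proof of Theorems \ref{T1} and \ref{T2}.}

\begin{proof}[Proof of Theorem \ref{T1}]
By (\ref{unique}), $\Sigma_1=\{\xi_1\}$. Proposition \ref{P2} with $\theta=1$ and $h=\log t$ shows, after scaling, that $X_t-\xi_{\log t}$ is tight. Since $\xi_h$ has the law of $h^\alpha\xi_1$, the convergence follows.

The computation of the density does not involve $\sigma^-$. The atoms with $j>1$ give a Poisson process of pairs $(u,p)$ with intensity $\alpha^{-1}\sigma^+(du)\,dp$. The point $\xi_1$ is the only intersection point $x$ of $d$ of these hyperplanes such that $\delta\in\pos(u_1,\dots,u_d)$ and no other atom satisfies $p<u\cdot x$. For a given $x$, the last event has probability $e^{-c^+(x)/\alpha}$. The Mecke formula and the change of variables $p_k=u_k\cdot x$, of Jacobian $|\det(u_1,\dots,u_d)|$, give (\ref{density}).

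The integral in (\ref{density}) depends only on the direction of $x$. So, given $\xi_1/|\xi_1|=e$, the norm $|\xi_1|$ has a density proportional to $r^{d-1}e^{-rc^+(e)/\alpha}$. This proves the last assertion.

For the planar formula in the introduction, note that $\sigma^+$ is $c^+/2$ times arc length. If $|\phi|<\pi/2$ and $u_1,u_2$ make angles $-a$ and $b$ with $\delta$, the integration is over $0<a<\pi/2-\phi$ and $0<b<\pi/2+\phi$. The integral of $\sin(a+b)$ over this rectangle is $2\cos\phi$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We begin with (ii). Its first assertion is Proposition \ref{P2}, and the tightness of $X_t/\log^\alpha t$ follows. Any limit law gives to a compact set $F$ a mass at most $\P\{\Sigma_1\cap F\neq\emptyset\}$. This probability vanishes if $F$ is Lebesgue-negligible or disjoint from $\{\delta\cdot x>0\}$.

\medskip
We turn to (i). Let $\cN_k$ be the image of $\cN$ under $(u,p,j)\mapsto(u,2^{-\alpha k}p,2^{-k}j)$. The sequence $(\cN_k)$ is stationary. It is also ergodic, because the restrictions of $\cN$ to the sets $\{2^l<|j|\leq2^{l+1}\}$ are independent and are shifted by this map. For $h=2^k$, the potential $\V^h$ built from $\cN_k$ is $\V$ itself.

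Let $O$ be an open subset of the sphere with $\P\{\xi_1/|\xi_1|\in O\}>0$. Let $G_n$ be the set of configurations such that, for every $h=2^k$ with $k\geq n$, and every $s_0=e^{2^l}$ with $0\leq l\leq k$,
\begin{gather*}
P_0^h\Big\{\sup_{s\leq e^h}|X_s|\leq nL,\ \ \delta\cdot X_{e^h}\geq L/n,\ \ X_{e^h}/|X_{e^h}|\in O\Big\}\geq1-1/h,\\
P_0^h\big\{\delta\cdot(X_s-X_{s_0})\geq-nh\ \text{ for all }s\in[s_0,e^h]\big\}\geq1-1/h .
\end{gather*}
By Proposition \ref{P1} and (\ref{unique}), the union of the $G_n$ contains, up to a null set, the event that $\xi_1/|\xi_1|\in O$ and no wall with $j<-1$ meets $Z_1$. This event has positive probability, since the atoms with $j<0$ are independent of $Z_1$. Fix $n$ with $\P(G_n)>0$.

By the ergodic theorem, the integers $k_1<k_2<\cdots$ for which $\cN_k\in G_n$ have positive density. Hence $h_m=2^{k_m}$ satisfies $h_{m+1}=h_m^{1+o(1)}$. Now apply the Borel--Cantelli lemma under the law of $X$ given $\V$. Almost surely, for all large $m$, the direction of $X_{e^{h_m}}$ lies in $O$, and
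\[
|X_t|\leq nh_{m+1}^\alpha,\qquad \delta\cdot X_t\geq h_m^\alpha/n-nh_{m+1}\qquad\text{for }e^{h_m}\leq t\leq e^{h_{m+1}}.
\]
As $\alpha>1$, this gives the rate $(\log t)^{\alpha+o(1)}$. Letting $O$ run through a countable base gives the statement on accumulation points. When $d\geq2$, the support in question is not a single point, because $\xi_1$ has a density. In the isotropic case, (\ref{density}) is positive on the whole half-space $\{\delta\cdot x>0\}$, as one sees by taking the $u_k$ close to $\delta/|\delta|$. The support is then the closed hemisphere.

\medskip
It remains to prove (iii). Put $h=\log t$. Distinct points of $L(\Sigma_1\cup\Sigma_\theta)$ are at a distance of order $L$. So Proposition \ref{P2}, at levels $1$ and $\theta$, shows that
\[
\mathbb P\{|X_{t^\theta}-X_t|\leq r_t\}=\E\,P_0^h\{Y_1=Y_\theta\}+o(1).
\]
If $Y_1=Y_\theta$, then $Y_1$ is a $\theta$-trap. Conversely, if $Y_1$ is a $\theta$-trap, then it belongs to $\Sigma_\theta$ because $Z_1\subset Z_\theta$. By Proposition \ref{P1}, with probability tending to one, no ball of a trap of $\Sigma_\theta\setminus Z_1$ is hit before $\tau_1$. Since $\Sigma_\theta\cap Z_1\subset\Sigma_1$, we then have $Y_\theta=Y_1$. Writing $\pi_h(v)=P_0^h\{Y_1=v\}$, we are left with the limit of
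\begin{equation}\label{aging}
\E\sum_{v\in\Sigma_1}\pi_h(v)\,\1_{\{v\text{ is a $\theta$-trap of }\cN\}}.
\end{equation}

Let $\mathcal G$ be generated by all of $\cN$ except the heights of the walls higher than $1$. The positions and normals of these walls are included, so $Z_1$ and $\Sigma_1$ are $\mathcal G$-measurable. Given $\mathcal G$, the omitted heights are independent, and each exceeds $\theta$ with probability $\theta^{-\alpha}$. Resample them to obtain a configuration $\cN'$, and define $\pi'_h$ accordingly. We claim that
\begin{equation}\label{stab}
\pi_h(v)-\pi_h'(v)\longrightarrow0\qquad\text{almost surely, for each }v\in\Sigma_1 .
\end{equation}

Carry out the reduction in the proof of Proposition \ref{P1} at level $1$ for both configurations, with the same $R$, $\eta$, $\varepsilon$ and auxiliary walls. The resulting admissible potentials $U$ and $U'$ differ only through finitely many heights, all larger than $1+5\eta$. Let $T$ be exponential with mean $e^h$, so that $t_-<T<t_+$ with probability tending to one. Let $A=B(Lv,\rho L)$, where $\rho<1$ is less than half the distance between any two points of $\Sigma_1$. By Proposition \ref{P1},
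\[
\pi_h(v)=P_0^U\{X_T\in A\}+o(1),\qquad \pi_h'(v)=P_0^{U'}\{X_T\in A\}+o(1).
\]
Changing the heights one at a time and using Lemma \ref{cross}(b) proves (\ref{stab}).

By bounded convergence, we may replace $\pi_h$ by $\pi'_h$ in (\ref{aging}). Given $\mathcal G$, the weights $\pi_h'$ are independent of the heights in $\cN$, and each $v\in\Sigma_1$ is a $\theta$-trap of $\cN$ with probability $\theta^{-\alpha d}$. Since $\sum_v\pi_h'(v)\to1$, the limit of (\ref{aging}) is $\theta^{-\alpha d}$.
\end{proof}

\subsection{Proof of Theorem \ref{T3}.}

Since $\delta\notin\Gamma$, there is a unit vector $e$ such that $\delta\cdot e>0$ and $u\cdot e\leq0$ on the support of $\sigma^+$. Then $u\cdot e\geq0$ on the support of $\sigma^-$. Every term $j\1_{\{u\cdot x>p\}}$ is therefore non-increasing in the direction $e$. The compensator of $\S^{b,\infty}$ has Lipschitz constant at most $Cb^{1-\alpha}$. For $b$ large enough, we thus have, for all $x$ and all $s\geq0$,
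\begin{equation}\label{barrier}
\V(x+se)-\V(x)\leq\S^{0,b}(x+se)-\S^{0,b}(x)-\tfrac12(\delta\cdot e)s .
\end{equation}
The exponential formula for Poisson integrals gives
\[
\E\exp\big(\lambda(\S^{0,b}(x+se)-\S^{0,b}(x))\big)\leq e^{C\lambda^2s}\qquad(0<\lambda\leq1).
\]
For a small fixed $\lambda$, the right-hand side of (\ref{barrier}) hence exceeds $y$ with probability at most $e^{-\lambda y}$. Take a union bound over $x\in\mathbb Z^d$ and integers $s$ in the relevant range, and control the local oscillations by the second bound in (\ref{moments}). By the Borel--Cantelli lemma, there is a constant $k$ such that, almost surely, for all large integers $R$,
\[
\V(x+se)-\V(x)\leq k\log R\qquad\text{whenever }|x|\leq R\text{ and }0\leq s\leq2R .
\]

For $f\in C_c^\infty(B(0,R))$, we have $f(x)^2\leq2R\int_0^{2R}|\nabla f(x+se)|^2ds$. Integrating against $\mu=e^{-\V}dx$ gives
\[
\int f^2\,d\mu\leq4R^{k+2}\int|\nabla f|^2\,d\mu .
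\]
By (\ref{sublin}), $\mu(B(0,R))\leq e^{CR}$ for large $R$. Then (\ref{exit}) shows that, given $\V$, the probability of staying in $B(0,R)$ until time $R^{k+4}$ is summable in $R$. A last use of the Borel--Cantelli lemma proves the theorem with $\kappa=1/(k+5)$. \qed

\end{document}
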